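# The vanishing viscosity limit for incompressible viscoelasticity at the critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the vanishing viscosity limit for incompressible Hookean viscoelasticity on $\mathbb R^n$, $n\ge2$, in the scale-invariant space $\dot B^{n/2}_{2,1}$, with no weights. For arbitrary data, the solutions exist and converge on a time interval independent of the viscosity. For data below a threshold depending only on $n$, they are global for every viscosity, and we identify the limit uniformly for all time. The large-data result is new even for elastodynamics.

## 1. The problem and the results

Consider, with viscosity $\mu\ge0$,
$$u_t+u\cdot\nabla u+\nabla p=\mu\Delta u+\operatorname{div}(\mathbb F\mathbb F^T),\qquad \mathbb F_t+u\cdot\nabla \mathbb F=\nabla u\,\mathbb F,\qquad \operatorname{div}u=0. \tag{1.1}$$
For $\mu=0$ this is neo-Hookean elastodynamics. Write $B^s=\dot B^s_{2,1}(\mathbb R^n)$ and $B=B^{n/2}$. The scaling $(u,\mathbb F)(\lambda t,\lambda x)$, $\mu\to\mu/\lambda$, preserves (1.1) and the norm of $B$. The space $B$ contains $H^s$ for all $s>n/2$, and it is a full derivative below the Lipschitz threshold.

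### Previous results

* **Fixed $\mu>0$.** Small solutions are global by Lin–Liu–Zhang [LLZ] and Lei–Liu–Zhou [LeLZ]. See Zhang–Fang [ZF] for Besov data and Wang–Xin–Yang–Yuan [WXYY] for a recent improvement. The smallness thresholds depend on $\mu$.
* **Uniformly in $\mu$.** Global existence was proved by Kessenich [K] and Jonov–Kessenich–Sideris [JKS] for $n=3$, and by Cai–Lei–Lin–Masmoudi [CLLM] and Cai [C] for $n=2$. These works use vector fields and need data in high-order weighted Sobolev spaces.
* **$\mu=0$, small data.** After the weighted results of Sideris–Thomases [ST] and Lei [L], Z. Zhang and Zhou [ZZ] proved global well-posedness for small data in $B$.
* **$\mu=0$, large data.** Improving on Andersson–Kapitanski [AK], H. Zhang [Z] proved local well-posedness for velocity and displacement gradient in $H^s$, $s>(n+1)/2$. This is half a derivative above scaling.

To my knowledge, no global result uniform in $\mu$ was known without weights, at any regularity. Nor was a large-data result known in $B$, either uniformly in $\mu$ or for $\mu=0$.

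### Statement

Let $X(t,y)$ be the flow map, and put
$$F=\nabla X=I+G,\qquad v=X_t,\qquad U=(G,v),\qquad h(G)=\operatorname{adj}F\,(\operatorname{adj}F)^T-I.$$
In material coordinates, (1.1) reads
$$G_t=\nabla v,\quad \det F=1,\quad F^TR+\nabla p=0,\qquad R_i:=\partial_tv_i-\partial_jG_{ij}-\mu\operatorname{div}\big((I+h(G))\nabla v_i\big). \tag{1.2}$$
Call $U_0=(G_0,v_0)\in B$ *admissible* if the rows of $G_0$ are curl-free, $\det F_0=1$, and $\operatorname{div}(\operatorname{adj}F_0\,v_0)=0$.

Our solutions lie in a space $\mathcal Y_\mu(J)$ defined in §3. Its elements satisfy $U\in C(J;B)$, $v_t\in L^1_{loc}B^{n/2-1}$ and $\mu\nabla v\in L^2B$. Hence (1.2) makes sense in distributions.

**Theorem 1 (arbitrary data).** For each admissible $U_0$ there is $T>0$ such that, for every $\mu\in[0,1]$, (1.2) has a unique solution $U^\mu$ in $\mathcal Y_\mu([0,T])$. Moreover
$$U^\mu\to U^0\quad\text{in }C([0,T];B)\text{ as }\mu\to0 .$$
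The same $T$ works for admissible data near $U_0$, with Lipschitz dependence uniformly in $\mu$. If $U_0\in\dot H^s$ for some $s>n/2$, then $U^\mu$ is bounded in $L^\infty([0,T];\dot H^s)$ uniformly in $\mu$.

**Theorem 2 (small data).** There is $\varepsilon=\varepsilon(n)>0$ such that, if $U_0$ is admissible and $\|U_0\|_B\le\varepsilon$, then for every $\mu\ge0$ there is a unique solution $U^\mu$ in $\mathcal Y_\mu([0,\infty))$. With constants independent of $\mu$ and $t$:

(a) $\|U^\mu(t)\|_B\le C\|U_0\|_B$, and $\|U^\mu(t)\|_{\dot H^s}\le C_s\|U_0\|_{\dot H^s}$ for all $s>n/2$.

(b) $\|U^\mu(t)-U^0(t)\|_B\le C_\sigma(\mu t)^{\sigma/2}\|U_0\|_{B^{n/2+\sigma}}$ for $0<\sigma\le1$.

(c) Without any additional regularity,
$$\lim_{\mu\to0}\,\sup_{t\ge0}\|U^\mu(t)-e^{\mu t\Delta/2}U^0(t)\|_B=0,\qquad \lim_{\mu\to0}\|U^\mu-U^0\|_{L^\infty([0,\infty)\times\mathbb R^n)}=0 .$$
The heat factor cannot be omitted from the first limit unless $U_0=0$.

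**Corollary 3.** Let $m>n/2+1$ be an integer. Let $(u_0,\mathbb F_0-I)\in H^m$ satisfy
$$\operatorname{div}u_0=0,\qquad \det\mathbb F_0=1,\qquad \mathbb F_0^{lk}\partial_l\mathbb F_0^{ij}=\mathbb F_0^{lj}\partial_l\mathbb F_0^{ik}.$$
If $\|(u_0,\mathbb F_0-I)\|_B\le\varepsilon'(n)$, then for every $\mu\geq0$ the system (1.1) has a unique global $H^m$ solution, and
$$\sup_{\mu\ge0}\sup_{t\ge0}\|(u,\mathbb F-I)(t)\|_{H^m}\le C_m\|(u_0,\mathbb F_0-I)\|_{H^m}.$$

### Method

As in the work of Hao, Huang and Jiang [HHJ] on liquid crystal elastomers, the incompressibility constraints supply the null structure. They use this through pointwise decay, which is unavailable here. We use it algebraically: in the material frame, the constraints make every inviscid nonlinearity a wedge product of closed forms.

For $\mu=0$, the resulting wave-map structure was found in [Z, ZZ]; see also [L]. Like [ZZ], we use Candy and Herr's version [CH] of Tataru's bilinear estimates [T]. Existence in Theorem 2 for $\mu=0$ is the theorem of [ZZ].

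Viscosity makes the system quasilinear and destroys its wave character at frequencies above $1/\mu$. Splitting at that frequency follows Danchin [D]. The main new ingredients are a source space that handles both regimes uniformly (§§3–4), and the inversion of the linearized system around a large rough deformation (§6).

## 2. Tools

Let $\|\cdot\|$ be the norm of $L^2(\mathbb R^n)$, and let $\Lambda=|\nabla|$ and $\Box=\partial_t^2-\Delta$. The time interval is $J=[0,T]$ or $[0,\infty)$.

A function *has frequency $\lambda$* if its spatial Fourier support lies in $\lambda/2\le|\xi|\le2\lambda$. We write $w_\lambda=P_\lambda w$, $\lambda\in2^{\mathbb Z}$, for the Littlewood–Paley pieces. For a space-time norm $Z$, put $\|w\|_{Z,s}=\sum_\lambda\lambda^s\|w_\lambda\|_Z$. Constants in $\lesssim$ never depend on $\mu$ or $J$.

### Products and changes of variable

Let $a,b$ have frequencies $\lambda_1,\lambda_2$, and put
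$$M=\max(\lambda_1,\lambda_2),\qquad\Gamma=(\lambda_1\lambda_2/\lambda_0)^{n/2}.$$
Then $P_{\lambda_0}(ab)=0$ unless $\lambda_0\approx M$ or $\lambda_0\lesssim\lambda_1\approx\lambda_2$. Bernstein's inequality and $n\ge2$ give
$$\|P_{\lambda_0}(ab)\|\lesssim\Gamma(\lambda_0/M)^n\|a\|\|b\|\lesssim\Gamma(\lambda_0/M)^2\|a\|\|b\|. \tag{2.1}$$
Summing the first bound gives, for $Z=L^qL^2$ and $-n/2<s\le n/2$,
$$\|ab\|_{Z,s}\lesssim\|a\|_{L^\infty L^2,n/2}\|b\|_{Z,s},\qquad \|ab\|_{B^s}\lesssim\|a\|_B\|b\|_{B^s}. \tag{2.2}$$

**Lemma 2.1.** Suppose $\nabla X-I\in B$ and $\det\nabla X=1$. Then $X$ is a bi-Lipschitz diffeomorphism, and composition with $X^{\pm1}$ is bounded on $B^s$ for $-1<s\le n/2$. The pull-back $X^*$ is an isomorphism on closed forms in $B^s$ for $-2<s\le n/2$. The bounds depend only on $n$, $s$ and $\|\nabla X-I\|_B$.

*Proof.* The first claim is Hadamard's theorem. Composition is bounded on $L^2$ and $\dot H^1$ and preserves measure. Interpolation and duality therefore give the range $|s|<1$. Larger $s$ follow by induction from (2.2) and the identities
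$$\nabla(f\circ X)=(\nabla f\circ X)\nabla X,\qquad\nabla(f\circ X^{-1})=(\nabla f\operatorname{adj}\nabla X)\circ X^{-1}.$$
Together with (2.2), this handles forms when $s>-1$. For $-2<s\le-1$, write the form as $da$ with $a\in B^{s+1}$ and use $X^*d=dX^*$. ∎

### The wave norms

For $z:\mathbb R\to L^2$, let $\|z\|_{V^2}$ be the sum of $\sup\|z\|$ and the 2-variation of $z$. For $g\in L^1_{loc}(J;L^2)$, set
$$[g]=\sup\Big\{\Big|\int_0^{T'}\langle g,z\rangle\,dt\Big|:\ T'\in J,\ \|z\|_{V^2}\le1\Big\}\le\|g\|_{L^1L^2}.$$
Let $U^2$ be the atomic space whose atoms are the step functions $\sum1_{[t_j,t_{j+1})}a_j$ with $\sum\|a_j\|^2=1$. By $U^2$–$V^2$ duality [HHK, §2],
$$[g]\approx\sup_{T'\in J}\Big\|\int_{-\infty}^t1_{[0,T']}g\Big\|_{U^2}. \tag{2.3}$$

**Lemma 2.2.** In (ii)–(iv), take $J=[0,\infty)$.

(i) The supremum and the 2-variation of $\int_0^tg$ are $\lesssim[g]$.

(ii) If $g$ has compact support, its Fourier transform in time satisfies $\int_{|\sigma|\le\delta}\|\hat g(\sigma)\|^2d\sigma\lesssim\delta[g]^2$.

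(iii) $[\kappa*g]\lesssim\|\kappa\|_{L^1(0,\infty)}[g]$ for scalar $\kappa$.

(iv) $[b']\lesssim\delta^{1/2}\|b\|_{L^2L^2}+\delta^{-1/2}\|b'\|_{L^2L^2}$ for every $\delta>0$.

(v) $[Kg]\lesssim(\sup\|K\|+\int_J\|K'\|)\,[g]$ for operators $K(t)$ on $L^2$.

*Proof.* For (i), test with step functions. For (iii) and (v), move the operation onto $z$.

For (ii), let $b=\int_{-\infty}^tg$. Applying (i) along progressions of step $1/\delta$ gives
$$\int\|b(t+1/\delta)-b(t)\|^2dt\lesssim\delta^{-1}[g]^2.$$
Now apply Plancherel's theorem.

For (iv), cut $z$ off after $T'$ and put $t_j=j/\delta$. Replacing $z$ by $z(t_j)$ on $[t_j,t_{j+1})$ costs $O(\delta^{-1/2}\|b'\|_{L^2L^2})$, by Cauchy–Schwarz. Summation by parts bounds what remains by $C(\sum\|b(t_j)\|^2)^{1/2}$. The Sobolev inequality on each interval finishes the proof. ∎

We quote one substantial theorem. Let $S$ consist of the $u$ with $u,\Lambda^{-1}u_t\in C_b(\mathbb R;L^2)$ and
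$$\|u\|_S=\sum_\pm\|e^{\pm it\Lambda}(u\pm i\Lambda^{-1}u_t)\|_{U^2}<\infty.$$
Let $\Box^{-1}$ be the forward solution operator with zero data at $t=0$.

**Theorem** (Candy–Herr [CH, Theorem 2.2]). *If $n\ge2$ and $u,w\in S$, then*
$$\|P_{\lambda_0}(u_{\lambda_1}w_{\lambda_2})\|_S\lesssim\Gamma\|u\|_S\|w\|_S.$$
*If also $\Box w_{\lambda_2}\in L^1_{loc}L^2$, then $\Box^{-1}P_{\lambda_0}(u_{\lambda_1}\Box w_{\lambda_2})$ obeys the same bound.*

For functions of frequency $\lambda$ on $J$, define
$$|f|_\Box=\sum_\pm[e^{\pm it\Lambda}\Lambda^{-1}f],\qquad \|\phi\|_{S_\lambda}=\|\phi(0)\|+\lambda^{-1}\|\phi_t(0)\|+|\Box\phi|_\Box .$$
Note that
$$a_\pm:=e^{\pm it\Lambda}(\phi\pm i\Lambda^{-1}\phi_t)\quad\text{satisfies}\quad a_\pm'=\pm ie^{\pm it\Lambda}\Lambda^{-1}\Box\phi. \tag{2.4}$$
Given $T'\in J$, continue $\phi$ as a free wave after $T'$, and as a cut-off free wave before $0$ [CH, Lemma 2.1]. By (2.3), this extension has $S$-norm $\lesssim\|\phi\|_{S_\lambda}$. Hence, if $\phi$ has frequency $\lambda_1$ and $\psi,f$ have frequency $\lambda_2$,
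$$|P_{\lambda_0}(\phi f)|_\Box\lesssim\Gamma\|\phi\|_{S_{\lambda_1}}|f|_\Box,\qquad |P_{\lambda_0}Q(\phi,\psi)|_\Box\lesssim\Gamma\|\phi\|_{S_{\lambda_1}}\|\psi\|_{S_{\lambda_2}}. \tag{2.5}$$
Here $Q(\phi,\psi)=\phi_t\psi_t-\nabla\phi\cdot\nabla\psi=\frac12(\Box(\phi\psi)-\phi\Box\psi-\psi\Box\phi)$.

## 3. A linear estimate uniform in the viscosity

Put
$$L=\Box-\mu\Delta\partial_t,\qquad\|w\|_D=\mu^{-1/2}\|w\|_{L^2L^2},$$
with $D=\{0\}$ when $\mu=0$. For functions of frequency $\lambda$, define
$$\|f\|_{N_\lambda}=\inf_{f=f_1+f_2}\Big(|f_1|_\Box+\lambda^{-2}\|f_1\|_{L^\infty L^2}+\lambda^{-2}\|f_2\|_D\Big),$$
$$\|\phi\|_{Y_\lambda}=\|\phi(0)\|+\lambda^{-1}\|\phi_t(0)\|+\|L\phi\|_{N_\lambda}.$$
The spaces $\mathcal N=\mathcal N_\mu(J)$ and $\mathcal Y=\mathcal Y_\mu(J)$ have the norms
$$\|f\|_{\mathcal N}=\sum\lambda^{n/2}\|f_\lambda\|_{N_\lambda},\qquad\|\phi\|_{\mathcal Y}=\sum\lambda^{n/2}\|\phi_\lambda\|_{Y_\lambda}.$$
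They are Banach spaces, and $\mathcal N\subset L^1_{loc}B^{n/2-2}$. Bounded spatial Fourier multipliers act boundedly on all these spaces.

**Proposition 3.1.** If $\|\phi\|_{Y_\lambda}\le1$, then
$$\|\phi\|_{L^\infty L^2}+\lambda^{-1}\|\phi_t\|_{L^\infty L^2}+\|\mu\phi_t\|_D\lesssim1. \tag{3.1}$$
Moreover, $\|\phi\|_{S_\lambda}\lesssim1$ if $\mu\lambda\le1$, and $\|\phi\|_D\lesssim1$ if $\mu\lambda>1$.

*Proof.* For $\mu=0$, use (2.4) and Lemma 2.2(i). Otherwise rescale to $\mu=1$, and write
$$L\phi=f=f_1+f_2,\qquad |f_1|_\Box\lesssim1,\qquad\|f_2\|_{L^2L^2}\lesssim\lambda^2.$$
By truncating the sources, we may assume that $J=[0,\infty)$ and that they have compact support in time. Then $\phi$ decays exponentially.

*Step 1. We claim that*
$$\|\phi_t\|_{L^2L^2}\lesssim1,\qquad\|\phi\|_{L^2L^2}\lesssim1+\lambda^{-1}. \tag{3.2}$$
If $f=0$, this follows by integrating the identities
$$\tfrac12\partial_t(\|\phi_t\|^2+\|\Lambda\phi\|^2)=-\|\Lambda\phi_t\|^2,\qquad \partial_t\big(\operatorname{Re}\langle\phi_t,\phi\rangle+\tfrac12\|\Lambda\phi\|^2\big)=\|\phi_t\|^2-\|\Lambda\phi\|^2.$$

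It remains to treat zero data. The space-time Fourier transforms then satisfy $\tilde\phi=\tilde f/q$, where $q=|\xi|^2-\tau^2+i\tau|\xi|^2$. Put $\varrho=\big||\tau|-|\xi|\big|$. Direct inspection and Lemma 2.2(ii) give
$$|q|\gtrsim|\tau|(\varrho+\lambda^2),\qquad\|\tilde f\|_{L^2(\varrho\le\delta)}\lesssim\lambda\delta^{1/2}+\lambda^2.$$
Summing over dyadic $\delta\ge\lambda^2$ yields $\|\tau\tilde\phi\|_{L^2}\lesssim\sum\lambda\delta^{-1/2}\lesssim1$.

This also bounds the $L^2$ norm of $\tilde\phi$ on $|\tau|\ge|\xi|/2$ by $C\lambda^{-1}$. On the complement, $|q|\gtrsim\lambda^2$ and $\varrho\le2\lambda$, so the contribution is $\lesssim\lambda^{-1/2}+1$. This proves (3.2).

*Step 2: $\lambda\le1$.* Let $a=a_\pm$ be as in (2.4). By (3.2), $\|a\|_{L^2L^2}\lesssim\lambda^{-1}$. Since $\Box\phi=f_1+f_2+\Delta\phi_t$, we have
$$a'+\lambda^2a=g_1+g_2,\qquad[g_1]\lesssim1,\qquad\|g_2\|_{L^2L^2}\lesssim\lambda.$$
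Thus $a=e^{-\lambda^2t}a(0)+b_1+b_2$, where $b_j=e^{-\lambda^2t}*g_j$. The derivative of the first term is bounded in $L^1L^2$. Since $b_1'=g_1-\lambda^2b_1$, Lemma 2.2(iii) gives $[b_1']\lesssim1$.

Young's inequality gives $\|b_2\|_{L^2L^2}\lesssim\lambda^{-1}$ and $\|b_2'\|_{L^2L^2}\lesssim\lambda$. So Lemma 2.2(iv) with $\delta=\lambda^2$ gives $[b_2']\lesssim1$. Hence $\|\phi\|_{S_\lambda}\lesssim1$, and the $L^\infty$ bounds follow from Lemma 2.2(i).

*Step 3: $\lambda>1$.* Now (3.2) bounds $\phi$ in $L^2L^2\cap L^\infty L^2$. Let $w=\Box^{-1}f_1$, so that $\|w\|+\lambda^{-1}\|w_t\|\lesssim1$. The function $z=\phi_t-w_t$ solves
$$z_t-\Delta z=\Delta(\phi-w+w_t)+f_2.$$
Duhamel's formula for the heat equation gives
$$\|z(t)\|\lesssim\|z(0)\|+\|\phi-w+w_t\|_{L^\infty L^2}+\lambda^{-1}\|f_2\|_{L^2L^2}\lesssim\lambda.\qquad∎$$

It follows that restriction to a subinterval, followed by time translation, is bounded on $\mathcal Y$. On $J=[0,T]$, (3.1) also gives
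$$\|\mu\nabla_{t,y}\phi_\lambda\|_D\lesssim\lambda\sqrt{\mu T}\,\|\phi_\lambda\|_{Y_\lambda}. \tag{3.3}$$

## 4. Wedge products of closed forms

**Proposition 4.1.** For closed spatial forms $\alpha,\beta,f$,
$$\|\alpha\wedge f\|_{\mathcal N}\lesssim\|\alpha\|_{\mathcal Y}\|f\|_{\mathcal N},\qquad\|\alpha\wedge\beta\|_{\mathcal Y}\lesssim\|\alpha\|_{\mathcal Y}\|\beta\|_{\mathcal Y}.$$
The products are defined by their absolutely convergent Littlewood–Paley expansions.

*Proof.* Let $\phi,\psi,f$ be scalars of norm at most one in $Y_{\lambda_1},Y_{\lambda_2},N_{\lambda_2}$ respectively. We first show that
$$\|P_{\lambda_0}(\phi f)\|_{N_{\lambda_0}}\lesssim\Gamma,\qquad\|P_{\lambda_0}(\phi\psi)\|_{Y_{\lambda_0}}\lesssim\Gamma. \tag{4.1}$$
By (2.1), for $Z=D$ or $Z=L^\infty L^2$,
$$\lambda_0^{-2}\|P_{\lambda_0}(ab)\|_Z\lesssim\Gamma M^{-2}\|a\|_{L^\infty L^2}\|b\|_Z. \tag{4.2}$$

Split $f=f_1+f_2$ as in the definition of $N_{\lambda_2}$.

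* The term $\phi f_2$ is bounded by (4.2) with $Z=D$.
* If $\mu\lambda_1\le1$, the term $\phi f_1$ is bounded by (2.5) and by (4.2) with $Z=L^\infty L^2$.
* If $\mu\lambda_1>1$, then $\|\phi\|_D\lesssim1$. We use (4.2) with $a=f_1$, $b=\phi$ and $Z=D$.

This proves the first bound in (4.1).

For the second, the initial data are controlled by (2.1), and
$$L(\phi\psi)=\phi L\psi+\psi L\phi+2Q(\phi,\psi)-\mu\big(\psi_t\Delta\phi+\phi_t\Delta\psi+2\nabla\phi\cdot\nabla\psi_t+2\nabla\phi_t\cdot\nabla\psi\big). \tag{4.3}$$
The first two terms have just been treated. The last group is bounded by (4.2) and (3.1).

If $\mu M\le1$, we bound $Q$ by (2.5) and by (4.2) with $Z=L^\infty L^2$. If $\mu M>1$, say with $M=\lambda_2$, then $\|\nabla_{t,y}\psi\|_D\lesssim\mu^{-1}+M\lesssim M$, and (4.2) applies with $Z=D$. This proves (4.1).

Finally, closedness gives $\alpha_{\lambda_1}=da$ with $a=d^*\Lambda^{-2}\alpha_{\lambda_1}$, and
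$$P_{\lambda_0}(\alpha_{\lambda_1}\wedge f_{\lambda_2})=dP_{\lambda_0}(a\wedge f_{\lambda_2}).$$
The same holds with $\beta$ in place of $f$. For wedge products we may therefore replace $\Gamma$ in (4.1) by
$$\Gamma\min(1,\lambda_0/\lambda_1). \tag{4.4}$$
For fixed $\lambda_1,\lambda_2$, the sum of $\min(1,\lambda_0/\lambda_1)$ over the contributing $\lambda_0$ is $O(1)$. Summing over $\lambda_1,\lambda_2$ finishes the proof. ∎

## 5. The reduced system and small data

Regard $G$ as the tuple $\theta=(\theta^i)$ of closed 1-forms $\theta^i=G_{ij}dy^j$, and put $dX^i=dy^i+\theta^i$. Since $\theta^i_t=dv_i$, we identify $U(t)\in B$ with
$$\theta[t]=(\theta,\theta_t)(t)\in B\times B^{n/2-1}.$$
We also identify functions with $n$-forms. Then
$$\det F=dX^1\wedge\dots\wedge dX^n,\qquad dR_i=L\theta^i-V^i,\qquad V^i:=\mu\,d\operatorname{div}(h(G)\theta^i_t).$$

Fix a time-independent symmetric matrix $k\in B$ with $I+k$ uniformly positive. Define
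$$\ell=L-\mu\operatorname{div}k\nabla\partial_t,\qquad\Phi_\mu(\theta)=\Big(\sum_idX^i\wedge(L\theta^i-V^i),\ \ \ell(\det F-1)\Big).$$

For $s=n/2$ or $s=n/2-1$, and $j=s+2-n/2$, we have $\|\nabla^jw\|_{\mathcal N}\lesssim\|w\|_{D,s}$. So (2.2) and (3.1) control $V$ and the term containing $k$. With Proposition 4.1, this gives the following.

> $\Phi=\Phi_\mu$ is a polynomial map from closed tuples in $\mathcal Y$ to pairs (closed 2-form, function) in $\mathcal N$. Its multilinear coefficients are bounded in terms of $n$ and $\|k\|_B$ alone.

**Equivalence with (1.2).** For admissible data and $\theta\in\mathcal Y$, the equation $\Phi(\theta)=0$ is equivalent to (1.2). Indeed, the first component of $\Phi$ is $-d(F^TR)$. The function $\rho=\det F-1$ has zero Cauchy data, because $\rho_t=\operatorname{div}(\operatorname{adj}F\,v)$.

It remains to see that $\ell\rho=0$ forces $\rho=0$. For $\mu=0$ this is uniqueness for the wave equation. For $\mu>0$, multiply by $e^{-\langle y\rangle}\rho_t$ and use Gronwall's inequality. This is legitimate because $\nabla_{t,y}\rho\in L^\infty L^n$ and $\nabla\rho_t\in L^2L^n$.

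**The inverse function theorem.** Let $\mathcal Y^\circ\subset\mathcal Y$ be the subspace with zero Cauchy data. Suppose that $\theta^a$ satisfies
$$\|\theta^a\|_{\mathcal Y}+\|k\|_B\le C,\qquad \Phi'(\theta^a):\mathcal Y^\circ\to\mathcal N\text{ has an inverse of norm}\le C. \tag{5.1}$$
Then $\theta\mapsto(\theta[0],\Phi(\theta))$ has a boundedly invertible derivative at $\theta^a$. The inverse function theorem provides $r,c,C'>0$, depending only on $C$ and $n$, with two properties.

First, on the ball of radius $r$ about $\theta^a$,
$$\|\theta-\bar\theta\|_{\mathcal Y}\le C'\big(\|\theta[0]-\bar\theta[0]\|_{B\times B^{n/2-1}}+\|\Phi(\theta)-\Phi(\bar\theta)\|_{\mathcal N}\big). \tag{5.2}$$

Second, suppose $\|\Phi(\theta^a)\|_{\mathcal N}\le c$. Then every closed datum $U_0$ within $c$ of $\theta^a[0]$, admissible or not, has a solution $\Sigma(U_0)$ of $\Phi=0$ within $r/2$ of $\theta^a$. This solution is analytic in $(U_0,k)$, and its derivatives of each order are bounded in terms of $C$, $n$ and the order.

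For closed tuples $f=dw$, put
$$\mathcal M(G)f=\Big(\sum_idX^i\wedge f^i,\ \operatorname{tr}(\operatorname{adj}F\,f)\Big)=\big(-d(F^Tw),\ \operatorname{div}(\operatorname{adj}F\,w)\big). \tag{5.3}$$
By the Hodge decomposition, $\mathcal M(0)$ is an invertible Fourier multiplier of order zero.

**Existence in Theorem 2.** Take $k=0$, $\theta^a=0$ and $J=[0,\infty)$. Then $\Phi(0)=0$ and $\Phi'(0)=\mathcal M(0)L$. Hence (5.1) holds with $C=C(n)$ for all $\mu\ge0$. For $\varepsilon$ much smaller than $c$ and $r$, we obtain a global solution with $\|\theta^\mu\|_{\mathcal Y}\lesssim\|U_0\|_B$. Uniqueness is proved at the end of §6.

## 6. Arbitrary data

Fix an admissible $U_0$. Let $\mu\le1$ and $J=[0,T]$ with $T\le1$. We shall choose an approximation of accuracy $\eta$, and then choose $T$.

In this section, $C$ depends only on $U_0$, while $C_*$ may also depend on the approximation. The symbol $o(1)$ denotes a quantity bounded by $C_*\sqrt T$, uniformly in $\mu$.

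Call a form *regular* if it equals $da$, where $a$ is a polynomial in $t$ whose coefficients have Fourier transforms in $C_c^\infty$. Regular forms are stable under derivatives and wedge products. From the definitions, a fixed regular form $\alpha$ satisfies
$$\|\alpha\|_{\mathcal N}\le\|\alpha(0)\|_{B^{n/2-2}}+o(1),\qquad\|\mu\alpha\|_{\mathcal N}=o(1),\qquad\|\alpha\|_{\mathcal Y}\le C_*. \tag{6.1}$$

### Step 1. The approximate solution

Let $s_0=n/2-9/4$ and $s\in[s_0,n/2]$. By (2.2), $\mathcal M(G)$ is bounded on $B^s$ and depends continuously on $G\in B$. Here we use the first formula in (5.3) if $s>-1$, and the second otherwise.

If $\nabla X_0=F_0$, then
$$\mathcal M(G_0)=X_0^*\,\mathcal M(0)\,(X_0^*)^{-1}.$$
By Lemma 2.1 and a Neumann series, $\mathcal M(G)^{-1}$ has norm at most $C$ on these spaces for all closed $G$ near $G_0$.

At each fixed time,
$$\Phi_0(\theta)=\mathcal M(G)\theta_{tt}+\zeta(U),\qquad\zeta(U)=\Big(d(F^T\operatorname{div}G),\ \operatorname{div}((\operatorname{adj}F)_t\,v)-\Delta\det F\Big), \tag{6.2}$$
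where $F_t=\nabla v$. By (2.2), $\zeta:B\to B^{n/2-2}$ is a continuous polynomial map.

Choose time-independent regular tuples $\theta_*,\theta_1$ within $\eta$ of the data. Let $U_*=(G_*,v_*)$ be the corresponding state, and put
$$\mathcal M_*=\mathcal M(G_*),\qquad k=h(G_*).$$
For small $\eta$ we have $I+k\ge C^{-1}I$ and $\|k\|_B\le C$.

Next choose a time-independent regular $\theta_2$ within $\eta$ of $-\mathcal M_*^{-1}\zeta(U_*)$ in $B^{n/2-2}$, and set
$$\theta^a=\theta_*+t\theta_1+\tfrac12t^2\theta_2.$$
The difference $\Phi_\mu(\theta^a)-\Phi_0(\theta^a)$ is $\mu$ times a fixed pair of regular forms. Therefore (6.1) and (6.2) give
$$\|\theta^a\|_{\mathcal Y}\le C+o(1),\qquad\|\Phi_\mu(\theta^a)\|_{\mathcal N}\le C\eta+o(1). \tag{6.3}$$

### Step 2. The operator $A=\mathcal M_*^{-1}$ has norm $\le C+o(1)$ on $\mathcal N$

The Fourier transform of the commutator $[\Lambda,b]w$ is bounded pointwise by a multiple of $(|\xi||\hat b|)*|\hat w|$. By (2.2) and (5.3), $[\Lambda,\mathcal M_*]$ therefore has norm at most $C_*$ on $B^s$, for $s\in[s_0,n/2]$. So does $[\Lambda,A]=-A[\Lambda,\mathcal M_*]A$.

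Put $e_{\lambda\nu}=\min\{(\nu/\lambda)^{s_0},(\nu/\lambda)^{n/2}\}$. For closed $f$ of frequency $\nu$, we get
$$\|P_\lambda Af\|\le Ce_{\lambda\nu}\|f\|,\qquad\|P_\lambda[\Lambda,A]f\|\le C_*e_{\lambda\nu}\|f\|.$$
In the definition of $N_\nu$ we may take $f_1,f_2$ closed, by orthogonal projection. Apply Lemma 2.2(v) to
$$K(t)=e^{\pm it\Lambda}\Lambda^{-1}P_\lambda A\Lambda e^{\mp it\Lambda},$$
whose derivative is obtained by replacing $A$ with $\pm i[\Lambda,A]$. This gives
$$\|P_\lambda Af\|_{N_\lambda}\le(C+C_*T)\,e_{\lambda\nu}\big(\nu/\lambda+\nu^2/\lambda^2\big)\|f\|_{N_\nu}.$$
After multiplication by $(\lambda/\nu)^{n/2}$, the frequency factor is $\lesssim\min\{\nu/\lambda,(\lambda/\nu)^{1/4}\}$. This is summable in $\lambda$.

### Step 3. The frozen viscous operator

For closed 1-forms, put $L_*\psi=L\psi-\mu\,d\operatorname{div}(k\psi_t)$. We show that, for small $T$, $L_*:\mathcal Y^\circ\to\mathcal N$ has an inverse of norm at most $C$. We may assume $\mu>0$.

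Suppose $L_*\psi=f$. Let $\psi_1\in\mathcal Y^\circ$ solve $L\psi_1=f$, and put $\chi=\psi-\psi_1$. Then
$$L_*\chi=\mu\,d\operatorname{div}(k\partial_t\psi_1).$$
Apply $P_\lambda$, pair with $\Lambda^{-2}\partial_t\chi_\lambda$, and integrate in time. For closed $w$ we have $\langle-d\operatorname{div}a,\Lambda^{-2}w\rangle=\langle a,w\rangle$. So positivity of $I+k$ yields
$$\|\partial_t\chi_\lambda\|_D\le C\|P_\lambda(k\partial_t\psi_1)\|_D+C\|[P_\lambda,k]\chi_t\|_D.$$

We also have
$$\sum\lambda^{n/2}\|[P_\lambda,k]w\|_D\le C_*\|w\|_{D,n/2-1}.$$
Indeed, when $\lambda$ is much larger than the frequencies of $k$, only frequencies $\approx\lambda$ of $w$ contribute, and $\|[P_\lambda,k]\|\lesssim\lambda^{-1}\|\nabla k\|_\infty$. For the remaining $\lambda\le C_*$, estimate the two terms of the commutator separately, using (2.2).

By (2.2), (3.1) and (3.3), we conclude that
$$\|\mu\psi_t\|_{D,n/2}\le C\|f\|_{\mathcal N}+o(1)\|\chi\|_{\mathcal Y}.$$
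On the other hand, $L\chi=\mu\,d\operatorname{div}(k\psi_t)$ gives $\|\chi\|_{\mathcal Y}\le C\|\mu\psi_t\|_{D,n/2}$. For small $T$ it follows that $\|\psi\|_{\mathcal Y}\le C\|f\|_{\mathcal N}$.

The same estimate holds with $k$ replaced by $\sigma k$, uniformly for $0\le\sigma\le1$. The method of continuity gives invertibility.

### Step 4. $\Phi'(\theta^a)=\mathcal M_*L_*+o(1)$ as operators $\mathcal Y^\circ\to\mathcal N$

Let $\psi\in\mathcal Y^\circ$ have norm one. Integrate $\psi_{tt}=L\psi+\Delta\psi+\mu\Delta\psi_t$ in time and use (3.1). This gives
$$\|(\psi_\lambda,\nabla_{t,y}\psi_\lambda)\|_{L^\infty L^2}\lesssim\min(\lambda,\lambda^2\sqrt T)\|\psi_\lambda\|_{Y_\lambda}.$$
Also $\|w\|_{N_\lambda}\lesssim(\lambda^{-2}+T\lambda^{-1})\|w\|_{L^\infty L^2}$. Together with (3.3), these bounds show that
$$\|(\psi,\ \nabla_{t,y}\psi,\ \mu\nabla\nabla_{t,y}\psi)\|_{\mathcal N}\lesssim\sqrt T.$$
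Moreover, $\|tf\|_{\mathcal N}\lesssim T\|f\|_{\mathcal N}$ by Lemma 2.2(v).

Let $\alpha$ be regular, so that $(\alpha-\alpha(0))/t$ is regular too. Let $f$ be closed with $\|f\|_{\mathcal N}\le C_*$. Proposition 4.1 and (4.3) show that
$$\alpha\wedge\psi,\qquad(\alpha-\alpha(0))\wedge f,\qquad L(\alpha\wedge\psi)-\alpha(0)\wedge L\psi\qquad\text{are }o(1)\text{ in }\mathcal N. \tag{6.4}$$

*First component.* By (2.2) and (3.3), the variation of $V^i$ at $\theta^a$ is $\mu\,d\operatorname{div}(k\psi^i_t)+o(1)$. By (6.4), the first component of $\Phi'(\theta^a)\psi$ is therefore
$$\sum_i(dy^i+\theta_*^i)\wedge L_*\psi^i+o(1).$$

*Second component.* This equals $\sum_i\ell(\gamma_i\wedge\psi^i)$, where each cofactor form $\gamma_i$ is a constant form plus a regular one. By (6.4), (2.2) and (3.3), the $i$-th term is
$$\gamma_i(0)\wedge L\psi^i-\mu\operatorname{div}k\nabla(\gamma_i(0)\wedge\psi^i_t)+o(1).$$
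Write $\gamma_i(0)\wedge w=a^lw_l$, where $\partial_la^l=0$. For closed $w$, the second derivatives cancel in the identity
$$\partial_j\big(k^{jm}\partial_m(a^lw_l)\big)-a^l\partial_l\partial_j(k^{jm}w_m)=\partial_j\big(k^{jm}(\partial_ma^l)w_l-a^l(\partial_lk^{jm})w_m\big)+\partial_l\big((\partial_ja^l)k^{jm}w_m\big).$$
With $w=\mu\psi_t^i$, the right side has $\mathcal N$-norm at most $C_*\|\mu\psi_t\|_{D,n/2-1}=o(1)$. So the second component is $\sum\gamma_i(0)\wedge L_*\psi^i+o(1)$, as required.

### Step 5. Existence and uniqueness

For small $T$, Steps 1–4 give (5.1) with $C$ independent of $\eta$ and $\mu$. First fix $\eta$ much smaller than the resulting $c$, and then fix $T$. By (6.3) and §5, we obtain the existence and Lipschitz dependence claimed in Theorem 1. Inequality (5.2) also holds on every shorter interval.

Let $\theta$ be this solution, and let $\bar\theta\in\mathcal Y_\mu$ be another solution with the same data. We claim that
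$$\|L(\theta-\bar\theta)\|_{\mathcal N([0,T'])}\to0\quad\text{as }T'\to0.$$
By dominated convergence, it suffices to treat each dyadic piece. If $\mu>0$, the piece lies in $L^2L^2$, so its $D$-norm tends to zero. If $\mu=0$, (6.2) shows that $\theta_{tt}$ and $\bar\theta_{tt}$ are continuous in $B^{n/2-2}$ near $t=0$ and agree at $t=0$. So the $L^\infty L^2$ norm of the piece tends to zero. This proves the claim.

Now (5.2) gives $\bar\theta=\theta$ near $t=0$. Restarting at later times gives uniqueness on any interval. The case $\mu>1$ of Theorem 2 follows by scaling.

## 7. Higher regularity and the Eulerian solution

Put $c_\lambda=\lambda^{n/2}\|\theta_\lambda\|_{Y_\lambda}$ and $d_\nu=\nu^{n/2}\|P_\nu U_0\|$.

In the small-data case, $\Sigma$ commutes with spatial translations. Differentiate this identity $j$ times at $W=P_{\le\lambda}U_0$. Use the bounds on the derivatives of $\Sigma$, together with
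$$\|\nabla^iW\|_B\lesssim\|W\|_B^{1-i/j}\|\nabla^jW\|_B^{i/j}.$$
This gives $\|\nabla^j\Sigma(W)\|_{\mathcal Y}\le C_j\|\nabla^jW\|_B$. Consequently
$$c_\lambda\lesssim\|\Sigma(U_0)-\Sigma(W)\|_{\mathcal Y}+C_j\lambda^{-j}\|\nabla^j\Sigma(W)\|_{\mathcal Y}\le C_j'\sum_\nu\min\{1,(\nu/\lambda)^j\}\,d_\nu.$$
Taking $j>\sigma$ and applying Young's inequality, we obtain
$$\|\lambda^\sigma c_\lambda\|_{\ell^q}\le C_\sigma\|\nu^\sigma d_\nu\|_{\ell^q}\qquad(\sigma>0,\ q=1,2). \tag{7.1}$$
With (3.1), this proves Theorem 2(a).

For large data, translate $k$ together with the datum, and take $\lambda$ so large that $W$ lies in the domain of $\Sigma$. Since $k$ is smooth, the same argument bounds $c_\lambda$ with an extra term $O(\lambda^{-j})$, uniformly in $\mu$. This proves the $\dot H^s$ assertion of Theorem 1.

*Proof of Corollary 3.* The compatibility condition says that the columns of $\mathbb F_0$ commute as vector fields. Equivalently, the rows of $\mathbb F_0^{-1}$ are closed. Thus $\mathbb F_0^{-1}=\nabla(X_0^{-1})$ for a volume-preserving diffeomorphism $X_0$. By Lemma 2.1, $U_0=(\mathbb F_0-I,u_0)\circ X_0$ is admissible and small in $B$.

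Put $X=X_0+\int_0^tv$. Then $W=(\mathbb F-I,u)=U\circ X^{-1}$ solves (1.1). Since $\|U\|_{L^\infty}\le1$, the chain rule and the Gagliardo–Nirenberg inequalities give $\|W\|_{\dot H^m}\approx\|U\|_{\dot H^m}$. So Theorem 2(a) gives the $\dot H^m$ bound.

We have $\partial_l\mathbb F^{lj}=0$, so (1.1) is in divergence form. Therefore
$$\|W_\lambda(t)\|\lesssim\|W_\lambda(0)\|+\lambda\int_0^t\big(\|W_\lambda\|+\|(W\otimes W)_\lambda\|\big).$$
If $W\in L^\infty_{loc}\dot H^j$ for an integer $1\le j\le m$, then so is $W\otimes W$, and hence $W\in L^\infty_{loc}\dot H^{j-1}$. Descending from $j=m$ gives $W\in L^\infty_{loc}L^2$.

The energy identity $\frac12\partial_t\|W\|^2=-\mu\|\nabla u\|^2$ now gives the uniform $L^2$ bound. Uniqueness follows from the usual $L^2$ estimate for the difference of two Lipschitz solutions. ∎

## 8. The inviscid limit

### Bounded time intervals

Work on $[0,T]$, in the setting of either theorem. Let $c_\lambda$ refer to the inviscid solution $\theta^0$, and put
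$$\omega=\sum_\lambda\min(1,\lambda\sqrt{\mu T})\,c_\lambda,\qquad\phi=P_{\le(\mu T)^{-1/2}}\theta^0.$$
Then $\omega\to0$ as $\mu\to0$. By (3.1) for $\mu=0$,
$$\|\phi-\theta^0\|_{\mathcal Y_0}+\|\mu\phi_t\|_{D,n/2}\lesssim\omega.$$

For all $f$ and $\psi$, the definitions give
$$\|f\|_{\mathcal N_\mu}\le\|f\|_{\mathcal N_0},\qquad\|\psi\|_{\mathcal Y_\mu}\le\|\psi\|_{\mathcal Y_0}+C\|\mu\psi_t\|_{D,n/2}.$$
Taking $\psi=\phi-\theta^a$ shows that $\phi$ lies in the ball where (5.2) holds for $\Phi_\mu$. In Theorem 1 this is true for small $\mu$. In Theorem 2 it is true for all $\mu$ and $T$, because $\omega\lesssim\varepsilon$.

Since $\Phi_0(\theta^0)=0$, we have $\|\Phi_0(\phi)\|_{\mathcal N_0}\lesssim\omega$. Every term of $(\Phi_\mu-\Phi_0)(\phi)$ contains a factor $\mu\phi_t$. By (2.2) and Proposition 4.1, these terms are $O(\omega)$ in $\mathcal N_\mu$. Hence (5.2) gives
$$\sup_{t\le T}\|U^\mu(t)-U^0(t)\|_B\lesssim\omega. \tag{8.1}$$
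This completes the proof of Theorem 1. Combined with (7.1), it proves Theorem 2(b).

### Proof of Theorem 2(c)

By (2.4), Lemma 2.2(i) and dominated convergence, $U^0$ is asymptotic in $B$ to a free wave as $t\to\infty$.

Fix $0<\delta\le\varepsilon$. Choose a free wave $\psi$, with values in closed tuples, whose data have Fourier transforms in $C_c^\infty(\mathbb R^n\setminus0)$ and whose state $\Psi(t)$ satisfies
$$\|U^0(t)-\Psi(t)\|_B\le\delta\quad\text{for all large }t.$$
For large $T$ and $0<\mu\le1$, put
$$\phi(t)=e^{\mu t\Delta/2}\psi(T+t),\qquad t\ge0.$$
We claim that
$$\|\Phi_\mu(\phi)\|_{\mathcal N([0,\infty))}\le C_\psi\mu+e(T), \tag{8.2}$$
where $e(T)$ is independent of $\mu$ and tends to zero as $T\to\infty$. In the proof of (8.2), constants may depend on $\psi$.

A direct computation gives $L\phi=-\frac14\mu^2\Delta^2\phi$. Estimating this in $D$ gives $\|L\phi\|_{\mathcal N}\lesssim\mu$.

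For each $s\ge0$, $e^{s\Delta/2}\psi$ is a free wave. Its data have fixed Fourier support and are $O(e^{-cs})$ in every Schwartz seminorm. The dispersive estimate therefore gives, for each space-time derivative $\partial^j$,
$$\|\partial^j\phi(t)\|\lesssim e^{-c\mu t},\qquad\|\partial^j\phi(t)\|_{L^\infty}\lesssim e^{-c\mu t}(T+t)^{-1/2}. \tag{8.3}$$
Thus $\|\phi\otimes\mu\phi_t\|_{D,n/2}\lesssim T^{-1/2}$. Since $h(0)=0$, (2.2) gives $\|V(\phi)\|_{\mathcal N}\lesssim T^{-1/2}$.

Next we use Klainerman's identity
$$t\,Q(a,b)=a_t\,(t\partial_t+y\cdot\nabla)b-\sum_j\big((t\partial_j+y_j\partial_t)a\big)\,\partial_jb.$$
The vector fields in it map our class of free waves into itself. Hence $\|Q(a,b)(t)\|\lesssim t^{-3/2}$ for components $a,b$ of $e^{s\Delta/2}\psi$, uniformly in $s$. By (4.3) and (8.3), any two scalar components $\phi_1,\phi_2$ of $\phi$ satisfy
$$\|L(\phi_1\phi_2)(t)\|\lesssim(T+t)^{-3/2}+\mu e^{-c\mu t}(T+t)^{-1/2}.$$
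This is $O(T^{-1/2})$ in $L^1_t\cap L^\infty_t$. The Cauchy data of $\phi_1\phi_2$ are also $O(T^{-1/2})$ in $L^2$.

So each fixed dyadic piece of $\phi^i\wedge\phi^j$ tends to zero in $Y_\lambda$ as $T\to\infty$, uniformly in $\mu$. The frequencies are bounded above. By (4.4), those below $\lambda_*$ contribute $O(\lambda_*)$. Therefore $\|\phi^i\wedge\phi^j\|_{\mathcal Y}\to0$ uniformly in $\mu$. Every nonlinear term of the determinant contains such a factor, so Proposition 4.1 proves (8.2).

For small $\mu$, both $\phi$ and $\theta^\mu(T+\cdot)$ have $\mathcal Y$-norm $O(\varepsilon)$. By (8.1), their data differ by at most $C\delta$ in the limit $\mu\to0$. So (5.2) and (8.2) give
$$\limsup_{\mu\to0}\,\sup_{t\ge T}\|U^\mu(t)-e^{\mu(t-T)\Delta/2}\Psi(t)\|_B\le C(\delta+e(T)),$$
with $C=C(n)$. Replacing $e^{\mu(t-T)\Delta/2}\Psi(t)$ by $e^{\mu t\Delta/2}U^0(t)$ costs at most $C_\psi\mu T+\delta$.

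On $[0,T]$, use (8.1) and the strong continuity of the heat semigroup on the compact set $U^0([0,T])\subset B$. Letting $T\to\infty$ and then $\delta\to0$ proves the first limit in (c).

The approximation by $\Psi$ also shows that $\|U^0(t)\|_{L^\infty}\to0$ as $t\to\infty$. Hence
$$\sup_t\|(e^{\mu t\Delta/2}-1)U^0(t)\|_{L^\infty}\to0\quad\text{as }\mu\to0,$$
which gives the second limit.

Finally, the equation gives $\|\Box\theta^0\|_{\mathcal N}\lesssim\|U_0\|_B^2$. So $\|U^0(t)\|_B\gtrsim\|U_0\|_B$ for all $t$. For fixed $\mu>0$, however, $e^{\mu t\Delta/2}U^0(t)\to0$ in $B$ as $t\to\infty$, by dominated convergence. Thus the heat factor is necessary whenever $U_0\ne0$. ∎
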